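\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bm}{\mathbf m}
\newcommand{\ct}{\mathcal T}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\at}{\mathfrak T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\Hm}{H_{\max}}

\begin{document}

\title{Cutting and grafting for an increasing L\'evy tree-valued process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abraham, Delmas and Hoscheit proved that the pruning process of a L\'evy
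tree, read backwards in time, can be built by grafting L\'evy trees
generation after generation. We give a short proof of this theorem under
the same assumptions. It rests on one consequence of Bismut's
decomposition: cutting a L\'evy tree at a mark is the reverse of grafting
a tree on a leaf. In each generation, this identity is Mecke's equation
for a Poisson point measure. The special Markov property, from which the
original proof starts, becomes a particular case. The same identity gives
the compensator of the jumps and the law of the tree when it first exceeds
a given height.
\end{abstract}

\maketitle

\section{Introduction}

The genealogy of a continuous state branching process is a random real
tree, called a L\'evy tree \cite{LL,DL02,DL05}. Its law depends on a
branching mechanism
\begin{equation}\label{eq:psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}
\bigl(\e^{-\lambda r}-1+\lambda r\ind_{\{r<1\}}\bigr)\Pi(dr),
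\end{equation}
where $\alpha\in\R$, $\beta\ge0$ and $\int(1\wedge r^2)\Pi(dr)<\infty$. We
write $\N^\psi$ for the excursion measure of the tree $\ct$, $\P^\psi_r$
for its law when the initial population has size $r$, and $\bm^\ct$ for
its mass measure.

Let marks fall on the skeleton and on the infinite nodes of $\ct$, and
remove at time $\theta$ everything that lies above a mark. Abraham, Delmas
and Voisin \cite{ADV} showed that what is left is a L\'evy tree with
mechanism $\psi_\theta=\psi(\theta+\cdot)-\psi(\theta)$. Abraham and
Delmas \cite{AD12} included super-critical mechanisms and obtained a
decreasing process $(\ct_\theta,\theta\in\Theta^\psi)$, a continuum
counterpart of the chains of Aldous and Pitman \cite{AP}.

The main theorem of Abraham, Delmas and Hoscheit \cite[Theorem~3.2]{ADH}
constructs the time reversal of this process. As $q$ decreases, a tree $T$
is grafted at a point $x$ of the current tree at rate
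$\bm^{\ct_q}(dx)\,\bN^{\psi_q}[dT]\,dq$, where
\begin{equation}\label{eq:bN}
\bN^{\psi_q}=2\beta\,\N^{\psi_q}
+\int_{(0,\infty)}r\e^{-qr}\,\Pi(dr)\,\P_r^{\psi_q}.
\end{equation}
From it they deduce the compensator of the jumps
\cite[Corollary~3.4]{ADH} and the law of the tree at the exit time from a
given height \cite[Theorem~4.6]{ADH}. Their proof starts from a special
Markov property which keeps track of the pruning times. This property is
obtained by adapting the exploration process arguments of \cite{ADV}. It
is extended to super-critical trees and then iterated, and a result on
fragmentations \cite{AD08,V} shows that no mass is lost. The later
extension of the special Markov property by Bi and He \cite{BH} also
relies on \cite{ADV}. The growth of the discrete sub-trees spanned by
sampled leaves is described in \cite{ADHe}.

In this paper we prove these three results without assuming the special
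Markov property. Let $\mu^\ct$ be the rate at which marks fall, and let
$\ct_x^-$ and $\ct_x^+$ be the lower and upper trees produced by a cut at
$x$. We show in Lemma~\ref{lem:cut} that
\[
\N^\psi\Bigl[\int\mu^\ct(dx)\,F(\ct_x^-,x,\ct_x^+)\Bigr]
=\N^\psi\Bigl[\int\bm^\ct(dx)\int\bN^\psi[dT]\,F(\ct,x,T)\Bigr].
\]
Now cut the tree at the root of a piece of generation $n+1$. This does not
change generations $0,\dots,n$, and it deletes exactly one atom from
generation $n+1$. The identity therefore turns into Mecke's equation,
which characterizes Poisson point measures \cite{Me}. The argument is the
same for every $n$ and every $\psi$, and its case $n=0$ is the special
Markov property. No mass is lost because a typical ancestral line carries
finitely many marks in a bounded time interval.

Several ingredients are not new. The decomposition into generations is
that of \cite{ADH}. Splitting formulas related to Lemma~\ref{lem:cut}
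underlie the dislocation measures computed in \cite{Mi,AD08,V}. A version
for cuts on the skeleton is derived from Bismut's decomposition in
\cite{ADN1}, and a decomposition at large nodes is given in \cite{ADN2}.
Our contribution is to use such a formula as a characterization of the
whole growth process.

Besides the basic properties of L\'evy trees and Bismut's decomposition,
we use only that $\ct_q$ has law $\N^{\psi_q}$. This fact is already
needed to define the process. Since its proof in \cite{ADV} goes through
the special Markov property, we prove it again in
Appendix~\ref{sec:marginal}.

Section~\ref{sec:levy} sets the notation and states the results we quote.
Section~\ref{sec:growth} contains the identity above, the compensator and
the proof of the main result, Theorem~\ref{theo:main}. Exit times are
treated in Section~\ref{sec:exit}.

\section{L\'evy trees and their pruning}\label{sec:levy}

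\subsection{Real trees}\label{sec:trees}

A \emph{w-tree} is a complete, locally compact real tree $(T,d)$ with a
root $\emptyset$ and a Borel measure $\bm^T$ which is finite on bounded
sets. The isomorphism classes of w-trees form a Polish space $\T$ for the
Gromov--Hausdorff--Prohorov metric \cite{ADHnote}. We write
\[
H_x=d(\emptyset,x),\quad \Hm(T)=\sup_{x\in T}H_x,\quad
\sigma(T)=\bm^T(T),\quad \pi_aT=\{x\in T: H_x\le a\},
\]
and $\ell^T$ for the length measure, which does not charge the leaves. The
relation $y\prec x$ means $y\in\llbracket\emptyset,x\llbracket$. Sub-trees
carry the restricted metric and measure. Cutting $T$ at $x$ gives
\[
T_x^-=\{y\in T: x\not\prec y\}\quad\text{and}\quad
T_x^+=\{x\}\cup\{y\in T: x\prec y\},
\]
rooted at $\emptyset$ and $x$ respectively. Conversely,
$S\circledast_{i}(T_i,x_i)$ is obtained by gluing the root of each $T_i$
to $x_i\in S$ and adding the measures. We set
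$U\vee V=U\circledast(V,\emptyset)$. For a measure $\M$ on $\T$, we denote
by $\M^\bullet[dT,dy]=\M[dT]\,\bm^T(dy)$ the associated measure on pointed
trees.

Trees with additional structure are also taken up to isomorphism. To speak
of a point measure on a random tree $T$ conditionally on $T$, one has to
name the points of $T$. One can name $x$ by $(d(x,\xi_i))_{i\ge1}$, where
$(\xi_i)$ is a dense sequence sampled by a rule which depends only on $T$.
For instance, take independent points from a mixture over $k$ of the
normalized length measures of $\{x: H_x\le k,\ \Hm(T_x^+)\ge1/k\}$. This
sequence is left implicit in our conditionings.

We shall often use Mecke's formula \cite[Theorem~4.1]{LP}: if $\cn$ is a
Poisson point measure with $\sigma$-finite intensity $\nu$, then
\begin{equation}\label{eq:mecke}
\E\Bigl[\int\cn(dz)\,\varphi(\cn-\delta_z,z)\Bigr]
=\E\Bigl[\int\nu(dz)\,\varphi(\cn,z)\Bigr].
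\end{equation}
Here and below, test functions are measurable and non-negative.

\subsection{Branching mechanisms}

As in \cite{ADH}, we assume throughout that $\beta>0$ or
$\int_{(0,1)}r\,\Pi(dr)=\infty$, that $\psi$ is conservative, and that it
satisfies the Grey condition:
\[
\int_{0+}\frac{du}{|\psi(u)|}=\infty,\qquad
\int^{\infty}\frac{du}{\psi(u)}<\infty .
\]
In particular $\psi$ is strictly convex and $\psi'(\infty)=\infty$. It is
(sub)critical if $\psi'(0+)\ge0$. Otherwise it is super-critical, and
$\psi'(0+)=-\infty$ is allowed. In that case $\psi$ has a unique positive
root $\eta$, and $\psi_\eta$ is sub-critical.

Let $\Theta^\psi\supset[0,\infty)$ be the interval of those $\theta$ for
which $\psi_\theta$ is a conservative branching mechanism, and let
$\theta_\infty=\inf\Theta^\psi$. The mechanism $\psi_\theta$ has quadratic
coefficient $\beta$ and L\'evy measure $\e^{-\theta r}\Pi(dr)$, and it
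satisfies our assumptions. When $\psi'(\theta)$ is finite, we set
\begin{equation}\label{eq:gamma}
\gamma_\theta(\lambda)=\psi'(\theta+\lambda)-\psi'(\theta)
=2\beta\lambda+\int_{(0,\infty)} r\e^{-\theta r}(1-\e^{-\lambda r})\,\Pi(dr).
\end{equation}

\subsection{L\'evy trees}

We use the following standard facts, from \cite{DL02,DL05} in the
(sub)critical case and from \cite[Section~4]{AD12} for the change of
measure. The measure $\N^\psi$ on $\T$ satisfies
\begin{equation}\label{eq:b}
\N^\psi[\Hm>h]=b(h)<\infty,\quad\text{where}\quad
\int_{b(h)}^\infty\frac{dr}{\psi(r)}=h .
\end{equation}
We write $b^\theta$ for the function associated with $\psi_\theta$. The
probability $\P_r^\psi$ is the law of the tree obtained by gluing at their
roots the atoms of a Poisson point measure with intensity $r\N^\psi$.
Under $\N^\psi$, the set $\ct\setminus\{\emptyset\}$ is non-empty and
connected, and $\bm^\ct$ has full support and is carried by the leaves. If
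$\psi$ is (sub)critical, $\ct$ is compact.

The image of $\bm^\ct$ by $x\mapsto H_x$ has a c\`adl\`ag density with no
fixed discontinuity, the population size. We use its version $Z_a(\ct)$
given by the left derivative of $a\mapsto\sigma(\pi_a\ct)$. If
$\lambda\ge0$ and $\psi_\lambda$ is (sub)critical, then for $a>0$, with
$W_a=\exp(\lambda Z_a+\psi(\lambda)\sigma(\pi_a\ct))$,
\begin{equation}\label{eq:girsanov}
\N^\psi[F(\pi_a\ct)]=\N^{\psi_\lambda}[W_aF(\pi_a\ct)],\qquad
\E_r^\psi[F(\pi_a\ct)]=\e^{-\lambda r}\,\E_r^{\psi_\lambda}[W_aF(\pi_a\ct)].
\end{equation}
For super-critical $\psi$, this is the definition of $\N^\psi$ and
$\P_r^\psi$. Taking $\lambda=\eta$ and using \eqref{eq:bN}, we get in that
case
\begin{equation}\label{eq:eta}
\N^\psi[F(\pi_a\ct)]=\N^{\psi_\eta}[\e^{\eta Z_a}F(\pi_a\ct)],\qquad
\bN^\psi[F(\pi_a\ct)]=\bN^{\psi_\eta}[\e^{\eta Z_a}F(\pi_a\ct)].
\end{equation}

Let $n_\varepsilon(T)$ be the number of components of
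$T\setminus\{\emptyset\}$ which exceed height $\varepsilon$, and let
$\Delta(T)=\limsup_{\varepsilon\to0}n_\varepsilon(T)/b(\varepsilon)$. The
\emph{size} of $x\in T$ is $\Delta_x=\Delta(T_x^+)$. Since $b(0+)=\infty$,
changing one component does not change $\Delta$. Thus $\Delta=0$ under
$\N^\psi$, while $n_\varepsilon/b(\varepsilon)\to r$ under $\P_r^\psi$ by
the law of large numbers. By \eqref{eq:girsanov}, the laws of $\pi_a\ct$
under $\P_r^\psi$ and $\P_r^{\psi_\theta}$ are equivalent. Hence
$b^\theta(\varepsilon)\sim b(\varepsilon)$, and all the mechanisms
$\psi_\theta$ define the same sizes.

For a measure $\bM$ on $\T$, let $B_a^{\bM}$ be the law of
$[0,a]\circledast_i(T_i,z_i)$, rooted at $0$ and pointed at $a$. Here the
spine $[0,a]$ has no mass, and $\sum_i\delta_{(z_i,T_i)}$ is a Poisson
point measure with intensity $\ind_{[0,a]}(z)\,dz\,\bM[dT]$. Bismut's
decomposition is \cite[Theorem~4.5]{DL05}, integrated over the level. For
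the following form, see \cite[Theorem~2.1]{AD13}.

\begin{theo}[\cite{DL05}]\label{theo:bismut}
If $\psi$ is (sub)critical, then
\[
(\N^\psi)^\bullet=\int_0^\infty da\,\e^{-\psi'(0)a}\,B_a^{\bN^\psi}.
\]
\end{theo}

\subsection{Pruning}

Given a tree $T$, consider a Poisson point measure of marks on
$T\times(0,\infty)$ with intensity $\mu^T(dx)\,dq$, where
\[
\mu^T=2\beta\,\ell^T+\sum_{x\ne\emptyset}\Delta_x\,\delta_x .
\]
Let $t(x)\in(0,\infty]$ be the time of the first mark at $x$. We call
$(T,t)$ a \emph{marked tree}, and keep the notation $\N^\psi$,
$\P_r^\psi$, $\bN^\psi$ for trees marked in this way. The pruned tree is
the closed sub-tree
\[
\Lambda_qT=\{x\in T: t(y)>q\text{ for all }y\prec x\},\qquad q\ge0 .
\]

In Theorem~\ref{theo:bismut}, the restriction of $\mu^\ct$ to the spine is
\begin{equation}\label{eq:spine}
2\beta\,dz+\sum_i\Delta(T_i)\,\delta_{z_i}(dz).
\end{equation}
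This measure is finite, because $\int(1\wedge r)\,r\,\Pi(dr)<\infty$ for a
(sub)critical mechanism. So
$\mu^\ct(\llbracket\emptyset,x\rrbracket)<\infty$ for $\bm^\ct$-a.e.\ $x$,
and by \eqref{eq:eta} this is true for every $\psi$. As $\bm^\ct$ has full
support, every point which is not a leaf is an ancestor of such an $x$.
Consequently, $\N^\psi$-a.e., for $\bm^\ct$-a.e.\ $x$ and for every $x$
which is not a leaf,
\begin{equation}\label{eq:finite}
\#\{y\in\llbracket\emptyset,x\rrbracket: t(y)\le q\}<\infty
\quad\text{for all }q<\infty .
\end{equation}

The next result is proved in Appendix~\ref{sec:marginal}.

\begin{prop}[\cite{ADV,AD12}]\label{prop:marginal}
For $q>0$, the image of $\N^\psi$ by $\Lambda_q$ is $\N^{\psi_q}$.
\end{prop}

The root is never marked, so $\Lambda_q$ also maps $\P_r^\psi$ to
$\P_r^{\psi_q}$. By \eqref{eq:bN},
\begin{equation}\label{eq:image}
\bN^\psi\bigl[\e^{-q\Delta(T)}F(\Lambda_qT)\bigr]=\bN^{\psi_q}[F(T)].
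\end{equation}
The \emph{pruning process} of \cite{AD12} is the nested family
$(\ct_q,q\in\Theta^\psi)$ such that, for every $q_0\in\Theta^\psi$,
$(\ct_{q_0+q},q\ge0)$ is distributed as $(\Lambda_q\ct,q\ge0)$ under
$\N^{\psi_{q_0}}$. Its law is again denoted by $\N^\psi$.

\section{The growth process}\label{sec:growth}

\subsection{Cutting is the reverse of grafting}

\begin{lem}\label{lem:cut}
For unmarked trees, we have
\begin{equation}\label{eq:cut}
\N^\psi\Bigl[\int\mu^\ct(dx)\,F(\ct_x^-,x,\ct_x^+)\Bigr]
=\N^\psi\Bigl[\int\bm^\ct(dx)\int\bN^\psi[dT]\,F(\ct,x,T)\Bigr].
\end{equation}
\end{lem}

\begin{proof}
Assume first that $\psi$ is (sub)critical, and omit it from the notation.
Set
\[
\kappa(dU)=2\beta\,\delta_{\{\emptyset\}}(dU)+\Delta(U)\,\bN[dU]
=2\beta\,\delta_{\{\emptyset\}}(dU)+\int r^2\,\Pi(dr)\,\P_r(dU).
\]
Mecke's formula for the Poisson measure which defines $\P_r$ shows that
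$\P_r^\bullet$ is the image of $r\,\P_r(dU)\,\N^\bullet[dV,dy]$ by
$(U,V,y)\mapsto(U\vee V,y)$. Hence $\bN^\bullet$ is the image of
$\kappa\otimes\N^\bullet$ by the same map.

Under $B_a=B_a^{\bN}$, cut the spine at a point chosen according to
\eqref{eq:spine}. Use Fubini's theorem for the first term of
\eqref{eq:spine} and Mecke's formula for the second one. With $y$ the tip
of the spine, we get
\begin{multline*}
B_a\Bigl[\int_{\llbracket\emptyset,y\rrbracket}\mu^\ct(dx)\,
G(\ct_x^-,x,\ct_x^+,y)\Bigr]\\
=\int_0^adz\int B_z(dS,dx)\,\kappa(dU)\,B_{a-z}(dV,dy)\;G(S,x,U\vee V,y).
\end{multline*}
Integrate against $\e^{-\psi'(0)a}da$. The weight factorizes over $z$ and
$a-z$, so Theorem~\ref{theo:bismut} gives
\[
\N\Bigl[\int\mu^\ct(dx)\int_{\ct_x^+}\bm^\ct(dy)\,G(\ct_x^-,x,\ct_x^+,y)\Bigr]
=\int\N^\bullet[dS,dx]\,\bN^\bullet[dT,dy]\,G(S,x,T,y).
\]
Since $0<\sigma(\ct_x^+)<\infty$ whenever $x$ is not a leaf, the choice
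$G(S,x,T,y)=F(S,x,T)/\sigma(T)$ yields \eqref{eq:cut}.

Let now $\psi$ be super-critical, and let
$F=\ind_{\{H_x<a\}}G(\pi_aS,x,\pi_{a-H_x}T)$. Apply \eqref{eq:cut} for
$\psi_\eta$ to the product of $F$ with
\[
\e^{\eta Z_a(S\circledast(T,x))}=\e^{\eta Z_a(S)}\,\e^{\eta Z_{a-H_x}(T)}.
\]
By \eqref{eq:eta}, the result is \eqref{eq:cut} for $\psi$ and $F$. To
remove the truncation, restrict both sides to the set where $H_x$,
$\sigma(\pi_kS)$ and $\Delta(T)$ are less than $k$, and both $S$ and $T$
are higher than $1/k$. This set depends only on the truncations when
$a>k+1$, and it has finite measure by \eqref{eq:b}. We conclude by the
monotone class theorem, and then let $k\to\infty$.
\end{proof}

When a marked tree is cut at $x$, both parts keep their marks, except that
the mark at $x$ is erased.

\begin{lem}\label{lem:marked}
For marked trees, we have
\begin{multline}\label{eq:marked}
\N^\psi\Bigl[\sum_{x:\,t(x)<\infty}F(\ct_x^-,x,\ct_x^+,t(x))\Bigr]\\
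=\N^\psi\Bigl[\int\bm^\ct(dx)\int_0^\infty dq\int\bN^\psi[dT]\,
\e^{-q\Delta(T)}F(\ct,x,T,q)\Bigr].
\end{multline}
\end{lem}

\begin{proof}
Given $\ct$, apply Mecke's formula to the marks. An added mark $(x,q)$ is
the first one at $x$ with probability $\e^{-q\Delta_x}$, independently of
the marks elsewhere. The cut changes the size of no point other than $x$,
so $\mu^\ct=\mu^{\ct_x^-}+\Delta_x\delta_x+\mu^{\ct_x^+}$. The marks off
$x$ are therefore independent markings of $\ct_x^-$ and $\ct_x^+$. It
remains to apply Lemma~\ref{lem:cut}.
\end{proof}

\subsection{Construction by generations}\label{sec:construction}

We recall the construction of \cite{ADH}. Fix $\theta\in\Theta^\psi$ and a
w-tree $S$, and let $q$ range over $\Theta^\psi\cap(-\infty,\theta]$. Set
$\at_q^{(0)}=S$ and $\bm_q^{(0)}=\bm^S$. Given $S,\cn^1,\dots,\cn^n$, let
$\cn^{n+1}=\sum_{j\in J_{n+1}}\delta_{(x_j,T^j,\theta_j)}$ be a Poisson
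point measure with intensity
\begin{equation}\label{eq:intensity}
\bm_q^{(n)}(dx)\,\bN^{\psi_q}[dT]\,dq .
\end{equation}
We call $T^j$ a \emph{piece} of generation $n+1$, with \emph{date}
$\theta_j$, and set
\begin{equation}\label{eq:recipe}
\at_q^{(n+1)}=\at_q^{(n)}\circledast_{j\in J_{n+1},\,\theta_j>q}(T^j,x_j),
\qquad
\bm_q^{(n+1)}=\sum_{j\in J_{n+1},\,\theta_j>q}\bm^{T^j}.
\end{equation}
Let $\at_q$ be the completion of $\bigcup_n\at_q^{(n)}$, with the measure
$\sum_n\bm_q^{(n)}$. Let $\cf_q$ be the $\sigma$-field generated by $S$
and by the atoms of all the $\cn^n$ with dates in $[q,\theta]$. We write
$Q_\theta^S$ for the law of the construction, and
$Q^{\psi_\theta}=\int\N^{\psi_\theta}[dS]\,Q_\theta^S$. The main theorem,
proved in Section~\ref{sec:proof}, is the following.

\begin{theo}[{\cite[Theorem~3.2]{ADH}}]\label{theo:main}
Let $\theta\in\Theta^\psi$. Under $Q^{\psi_\theta}$, the process
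$(\at_q,\,q\in\Theta^\psi\cap(-\infty,\theta])$ takes its values in $\T$
and is backward Markov with respect to $(\cf_q)$. It has the same law as
$(\ct_q,\,q\in\Theta^\psi\cap(-\infty,\theta])$ under $\N^\psi$.
\end{theo}

The compensator of the jumps can be read directly from
Lemma~\ref{lem:marked}. For $q>\theta_\infty$, set
$\ct_{q-}=\bigcap_{s<q}\ct_s$, and let $(\theta_j,j\in J)$ be the times at
which $\ct_{q-}\ne\ct_q$.

\begin{theo}[{\cite[Corollary~3.4]{ADH}}]\label{theo:comp}
$\N^\psi$-a.e., each jump is a single graft:
$\ct_{\theta_j-}=\ct_{\theta_j}\circledast(\ct^j,x_j)$. Moreover,
\begin{multline}\label{eq:comp}
\N^\psi\Bigl[\sum_{j\in J}K\bigl(\theta_j,(\ct_s)_{s\ge\theta_j},x_j,\ct^j\bigr)\Bigr]\\
=\N^\psi\Bigl[\int_{\Theta^\psi}dq\int\bm^{\ct_q}(dx)\int\bN^{\psi_q}[dT]\,
K\bigl(q,(\ct_s)_{s\ge q},x,T\bigr)\Bigr].
\end{multline}
Thus $\sum_j\delta_{(x_j,\ct^j,\theta_j)}$ has backward predictable
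compensator $\bm^{\ct_q}(dx)\,\bN^{\psi_q}[dT]\,dq$.
\end{theo}

\begin{proof}
It is enough to consider the times larger than some $q_0\in\Theta^\psi$.
After a shift, $q_0=0$ and $\ct_q=\Lambda_q\ct$. The times of the marks
are distinct. So the jumps correspond to the marked points $x$ such that
$x\in\ct_{t(x)}$, and the tree removed at time $t(x)$ is
$\Lambda_{t(x)}\ct_x^+$, which is non-trivial by \eqref{eq:finite}. For
$s\ge t(x)$ we have $\Lambda_s\ct=\Lambda_s\ct_x^-$. Apply
\eqref{eq:marked} to
\[
F(S,x,T,q)=\ind_{\{x\in\Lambda_qS\}}\,
K\bigl(q,(\Lambda_sS)_{s\ge q},x,\Lambda_qT\bigr)
\]
and use \eqref{eq:image} to get \eqref{eq:comp}. The last assertion
follows, since a backward predictable process is a measurable function of
$(q,(\ct_s)_{s\ge q})$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

It is enough to work on $[q_0,\theta]$, for any $q_0<\theta$ in
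$\Theta^\psi$. Replacing $\psi$ by $\psi_{q_0}$, we may assume that
$q_0=0$ and $\ct_q=\Lambda_q\ct$. Dates decrease from one generation to
the next, so we may discard the pieces whose date is not positive. We
shall find the remaining pieces inside the marked tree $\ct$.

\subsubsection*{The generations of a marked tree}
For $x\in\ct$, let $\tau(x)=\theta\wedge\inf_{y\prec x}t(y)$. Call $x$ a
\emph{record} if $t(x)\le\tau(x)$. Let $g(x)$ be the number of records
$y\prec x$, and let $R_n$ be the set of records $x$ with $g(x)=n$. We set
\[
S=\ct_\theta,\qquad P_x=\Lambda_{t(x)}\ct_x^+,\qquad
\cn^{n+1}=\sum_{x\in R_n}\delta_{(x,P_x,t(x))} .
\]
Follow a line of descent from the root. By \eqref{eq:finite}, the first
record is the first point where $t\le\theta$, and the record following $x$
is the next point where $t\le t(x)$. Hence $\{g=0\}=\ct_\theta$, and
$\{g=n+1\}$ is the disjoint union of the sets $P_x\setminus\{x\}$ for
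$x\in R_n$. On $P_x\setminus\{x\}$ we have $\tau=t(x)$. This set is
contained in $\ct_q$ if $q<t(x)$, and is disjoint from it otherwise. So
the rule \eqref{eq:recipe}, applied to these $S$ and $\cn^n$, gives
\[
\at_q^{(n)}=\ct_q\cap\{g\le n\},\qquad
\bm_q^{(n)}=\ind_{\{g=n\}}\,\bm^{\ct_q},\qquad 0\le q\le\theta .
\]
By \eqref{eq:finite}, $g$ is finite $\bm^\ct$-a.e.\ and off the leaves.
Every point of the closed set $\ct_q$ other than the root is a limit of
its strict ancestors. Therefore, $\N^\psi$-a.e.,
\begin{equation}\label{eq:pathwise}
\at_q=\ct_q\quad\text{as w-trees, for all }q\in[0,\theta].
\end{equation}

\subsubsection*{The law of a generation}
Let $D_0$ be the tree $\ct_\theta$ with its marks $t(x)>\theta$, and let
$D_n=(D_0,\cn^1,\dots,\cn^n)$. The law of $D_n$ is $\sigma$-finite,
because $0<\Hm(\ct_\theta)\le\Hm(\ct)$.

\begin{prop}\label{prop:poisson}
Let $n\ge0$. Under $\N^\psi$ and conditionally on $D_n$, the point measure
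$\cm_n=\sum_{x\in R_n}\delta_{(x,\ct_x^+,t(x))}$, in which the trees keep
their marks, is Poisson with intensity
\[
\nu_n(dx,dT,dq)=\bm_q^{(n)}(dx)\;\e^{-q\Delta(T)}\,\bN^\psi[dT]\;
\ind_{(0,\theta)}(q)\,dq .
\]
\end{prop}

\begin{proof}
The numbers $g(x)$ and $\tau(x)$ are the same in $\ct$ and in $\ct_x^-$.
If $x\in R_n$, then $g>n$ at all the strict descendants of $x$, and no
other point of $R_n$ is an ancestor or a descendant of $x$. Hence
\[
D_n(\ct_x^-)=D_n(\ct)\qquad\text{and}\qquad
\cm_n(\ct_x^-)=\cm_n(\ct)-\delta_{(x,\ct_x^+,t(x))}.
\]
In \eqref{eq:marked}, take
$F=\ind_{\{g(x)=n,\,q\le\tau(x)\}}\,\varphi(D_n,\cm_n,(x,T,q))$, where
$g$, $\tau$, $D_n$ and $\cm_n$ are computed in the first argument of $F$.
Since $\ind_{\{g(x)=n,\,q\le\tau(x)\}}\bm^\ct(dx)\,dq=\bm_q^{(n)}(dx)\,dq$
on $\ct\times(0,\theta)$, we obtain
\begin{equation}\label{eq:key}
\N^\psi\Bigl[\int\cm_n(dz)\,\varphi(D_n,\cm_n-\delta_z,z)\Bigr]
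=\N^\psi\Bigl[\int\nu_n(dz)\,\varphi(D_n,\cm_n,z)\Bigr].
\end{equation}
(To include in $D_n$ the sequence which names the points of $\{g\le n\}$,
average $\varphi$ over it.) The measure $\nu_n$ is $\sigma$-finite and is
a function of $D_n$. So \eqref{eq:key} is Mecke's equation
\eqref{eq:mecke} conditionally on $D_n$, and it forces $\cm_n$ to be
Poisson.

We recall the classical argument for this last step. Let $f\ge0$ be a
function of $(D_n,z)$. Let $G\ge0$ be an integrable function of $D_n$
which vanishes unless $\nu_n(f)\le C$, for some constant $C$. For
$s\in[0,1]$, set
\[
Y_s=G\exp\bigl(\nu_n(1-\e^{-sf})-s\,\cm_n(f)\bigr).
\]
By \eqref{eq:key}, $G\,\cm_n(f)$ is integrable, so that
\[
\frac{d}{ds}\N^\psi[Y_s]
=\N^\psi\bigl[Y_s\,\nu_n(f\e^{-sf})\bigr]-\N^\psi\bigl[Y_s\,\cm_n(f)\bigr].
\]
This vanishes, by \eqref{eq:key} with $\varphi=Y_s\,f(z)\e^{-sf(z)}$.
Hence $\N^\psi[\e^{-\cm_n(f)}\mid D_n]=\e^{-\nu_n(1-\e^{-f})}$ when
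$\nu_n(f)<\infty$, and for every $f$ by monotone convergence.
\end{proof}

\subsubsection*{Conclusion}
The map $(x,T,q)\mapsto(x,\Lambda_qT,q)$ sends $\cm_n$ to $\cn^{n+1}$. By
\eqref{eq:image}, it sends $\nu_n$ to \eqref{eq:intensity}. Thus,
conditionally on $D_0$, the sequence $(\cn^n)_{n\ge1}$ has law
$Q_\theta^{\ct_\theta}$. As $\ct_\theta$ has law $\N^{\psi_\theta}$, we
have realized the construction under $Q^{\psi_\theta}$. By
\eqref{eq:pathwise}, it is $\T$-valued and has the law of the pruning
process.

Finally, let $q\in(0,\theta]$. Almost everywhere no mark has time $q$. In
our realization, $\cf_q$ is then determined by the tree $\ct_q$ with its
marks $t(x)>q$. Apply the previous paragraph with $q$ in place of
$\theta$. Given this marked tree, the law of $(\ct_s,0\le s\le q)$ is
given by $Q_q^{\ct_q}$, which depends only on the $\cf_q$-measurable tree
$\at_q=\ct_q$. This is the backward Markov property. \qed

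\begin{rem}
For $n=0$, Proposition~\ref{prop:poisson} is the special Markov property
with pruning times under $\N^\psi$, see \cite[Theorem~3.1]{ADH}. Its proof
did not use Proposition~\ref{prop:marginal}.
\end{rem}

\section{Application to exit times}\label{sec:exit}

Fix $h>0$ and let $A_h=\sup\{\theta\in\Theta^\psi:\Hm(\ct_\theta)>h\}$,
with $\sup\emptyset=\theta_\infty$. For $\theta>\theta_\infty$, formulas
\eqref{eq:bN}, \eqref{eq:gamma} and \eqref{eq:b} give
$\bN^{\psi_\theta}[\Hm>h]=\gamma_\theta(b^\theta(h))$. For $0\le a<h$, we
set
\[
w_\theta(a)=\gamma_\theta\bigl(b^\theta(h-a)\bigr)
\exp\Bigl(-\psi'(\theta)a-\int_0^a\gamma_\theta\bigl(b^\theta(h-z)\bigr)dz\Bigr),
\]
and $c(\theta)=\int_0^hw_\theta(a)\,da$. The next theorem is stated in
\cite{ADH} for critical $\psi$. The spinal computation follows theirs,
with a restriction of a Poisson measure in place of Laplace transforms.

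\begin{theo}[{\cite[Proposition~4.2 and Theorem~4.6]{ADH}}]\label{theo:exit}
Under $\N^\psi$, the time $A_h$ has density
$c(\theta)=-\partial_\theta b^\theta(h)$ on $(\theta_\infty,\infty)$.
Conditionally on $A_h=\theta>\theta_\infty$, the pair
$(\ct_{A_h},\ct_{A_h-})$ is distributed as $(S,S\circledast(T,\mathbf x))$,
where:
\begin{itemize}
\item the height $H_{\mathbf x}$ has density $w_\theta/c(\theta)$ on
$[0,h)$;
\item given $H_{\mathbf x}=a$, the tree $S$ is obtained by grafting on the
spine $\llbracket\emptyset,\mathbf x\rrbracket=[0,a]$ the atoms of a
Poisson point measure with intensity
\begin{equation}\label{eq:exit}
\ind_{[0,a]}(z)\,dz\;\bN^{\psi_\theta}[dU;\ \Hm(U)\le h-z];
\end{equation}
\item given $(S,\mathbf x)$, the tree $T$ has law
$\bN^{\psi_\theta}[\,\cdot\mid\Hm>h-H_{\mathbf x}]$.
\end{itemize}
\end{theo}

\begin{proof}
Say that the jump $j$ \emph{overshoots} if
$\Hm(\ct_{\theta_j})\le h<\Hm(\ct_{\theta_j-})$. There is at most one such
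jump, and it occurs at time $A_h$. By \eqref{eq:comp}, on the event that
it exists, $(\theta_j,\ct_{\theta_j},x_j,\ct^j)$ has law
\begin{equation}\label{eq:over}
d\theta\;(\N^{\psi_\theta})^\bullet[dS,dx;\ \Hm(S)\le h]\;
\bN^{\psi_\theta}[dT;\ \Hm(T)>h-H_x].
\end{equation}
Let $\bar\theta$ be the largest solution of
$\psi(\bar\theta)=\psi(\theta)$, so that $\psi_{\bar\theta}$ is
(sub)critical. By \eqref{eq:eta} at a level above $h$, we have
$\N^{\psi_\theta}=\N^{\psi_{\bar\theta}}$ and
$\bN^{\psi_\theta}=\bN^{\psi_{\bar\theta}}$ on $\{\Hm\le h\}$. Equation
\eqref{eq:b} reads
\begin{equation}\label{eq:implicit}
\int_{\theta+b^\theta(h)}^\infty\frac{dr}{\psi(r)-\psi(\theta)}=h,
\end{equation}
so $\theta+b^\theta=\bar\theta+b^{\bar\theta}$.

Apply Theorem~\ref{theo:bismut} to $\psi_{\bar\theta}$. For a spine of
length $a<h$, the condition $\Hm(S)\le h$ says that no atom $(z,U)$ has
$\Hm(U)>h-z$. The other atoms are independent of this event and have
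intensity \eqref{eq:exit}. The probability of the event, multiplied by
$\e^{-\psi'(\bar\theta)a}$, is
\[
\exp\Bigl(-\int_0^a\psi'\bigl(\bar\theta+b^{\bar\theta}(h-z)\bigr)dz\Bigr)
=\exp\Bigl(-\int_0^a\psi_\theta'\bigl(b^\theta(h-z)\bigr)dz\Bigr).
\]
The last factor of \eqref{eq:over} has mass $\gamma_\theta(b^\theta(h-a))$.
Hence \eqref{eq:over} is $c(\theta)\,d\theta$ times the law described in
the statement.

It remains to see that an overshooting jump exists when
$A_h>\theta_\infty$. Write $v=b^\theta(h)$. The change of variable
$r=b^\theta(h-a)$, $dr=\psi_\theta(r)\,da$, shows that the exponential
above equals $\psi_\theta(v)/\psi_\theta(r)$, and that
\[
c(\theta)=\psi_\theta(v)\int_v^\infty
\frac{\psi_\theta'(r)-\psi'(\theta)}{\psi_\theta(r)^2}\,dr
=1-\psi'(\theta)\,\psi_\theta(v)\int_v^\infty\frac{dr}{\psi_\theta(r)^2}.
\]
By the implicit function theorem applied to \eqref{eq:implicit}, the map
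$\theta\mapsto b^\theta(h)$ is $C^1$ with derivative $-c(\theta)$.
Moreover $\N^\psi[A_h>\theta]=\lim_{s\downarrow\theta}b^s(h)=b^\theta(h)$.
So $A_h$ has the same locally finite law $c(\theta)\,d\theta$ on
$(\theta_\infty,\infty)$ with or without the requirement that a jump
overshoots. This requirement therefore holds almost everywhere on
$\{A_h>\theta_\infty\}$.
\end{proof}

\begin{rem}
In the arXiv version of \cite[Theorem~4.6]{ADH}, the two terms of the
intensity \eqref{eq:exit} are printed with the extra factors
$\theta+b^\theta(h-z)$ and $\e^{-rb^\theta(h-z)}$ respectively. These
appear to be misprints: the Laplace functional computed in the proof given
there is that of \eqref{eq:exit}.
\end{rem}

\appendix
\section{The law of the pruned tree}\label{sec:marginal}

We prove Proposition~\ref{prop:marginal}. The thinning of the spine below
has a counterpart for the exploration process in \cite{ADV}, and the
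weights of the recursion are those of the finite marginals in
\cite[Chapter~3]{DL02}. The final change of measure follows
\cite{AD12,ADH}.

\subsection{The (sub)critical case}

Let $\M$ be the image of $\N^\psi$ by $\Lambda_q$. Let $\P_r^{\M}$ be the
law of the Poisson forest with intensity $r\M$ glued at the root, and set
$\bM=2\beta\M+\int r\e^{-qr}\Pi(dr)\,\P_r^{\M}$. In
Theorem~\ref{theo:bismut}, the points of the spine with $t\le q$ occur at
rate $2\beta q+\bN^\psi[1-\e^{-q\Delta}]=\psi'(q)-\psi'(0)$.
Independently, the trees grafted at the other points have intensity
$\e^{-q\Delta}\bN^\psi$, which $\Lambda_q$ maps to $\bM$. Hence
\begin{equation}\label{eq:fixed}
\M^\bullet=\int_0^\infty da\,\e^{-\psi'(q)a}\,B_a^{\bM}.
\end{equation}
By Theorem~\ref{theo:bismut}, $\N^{\psi_q}$ solves the same equation. We
show that the two solutions coincide.

Let $u(\lambda)=\M[1-\e^{-\lambda\sigma}]$, so that
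$\bM[1-\e^{-\lambda\sigma}]=\gamma_q(u(\lambda))$. By \eqref{eq:fixed},
$\M[\sigma]=1/\psi'(q)$ is finite and
$u'(\lambda)=\M^\bullet[\e^{-\lambda\sigma}]=1/\psi'(q+u(\lambda))$. Thus
$u=\psi_q^{-1}$.

Fix $\lambda>0$ and set $v=q+u(\lambda)$. Let $\rho_n$ be the image of the
finite measure
$\e^{-\lambda\sigma(T)}\M[dT]\,\bm^T(dy_1)\cdots\bm^T(dy_n)$ by the matrix
of distances between $\emptyset,y_1,\dots,y_n$. Use \eqref{eq:fixed} with
$y_n$ as the tip of the spine. Partition $y_1,\dots,y_{n-1}$ according to
the point of the spine above which they lie. Then partition each block
according to the trees of the forest grafted at that point. For each such
nested partition, repeated use of Mecke's formula gives a product of the
following factors:
\begin{itemize}
\item $\e^{-\psi'(v)a}\,da$ for the length of the spine;
\item $\bigl(2\beta\ind_{\{p=1\}}+\int r^{p+1}\e^{-vr}\Pi(dr)\bigr)
\ind_{[0,a]}(z)\,dz$ for the position of a block split among $p$ trees;
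\item $\rho_k$ for the distances in a tree which contains $k\le n-1$ of
the points.
\end{itemize}
By induction, $\rho_n$ is the same for $\M$ and $\N^{\psi_q}$. Invert the
Laplace transform in $\lambda$. Under the finite measures $\sigma\M$ and
$\sigma\N^{\psi_q}$, we get the same joint law for $\sigma$ and the
distances between the root and an infinite sample from $\bm^T/\sigma$.
These data determine a compact w-tree whose measure has full support: it
is the completion of the sample, with $\sigma$ times the limit of the
empirical measures. (This is Gromov's reconstruction argument \cite{G}.)

It remains to check that the measure of $\Lambda_q\ct$ has full support.
In Theorem~\ref{theo:bismut}, consider the trees grafted at a point with
$t>q$ which keep a positive mass after pruning. They occur at rate
$\bM[\sigma>0]=\gamma_q(\infty)=\infty$, so they are dense along the
spine, and only finitely many are higher than a given $\varepsilon>0$. The
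part of the spine which lies in $\Lambda_q\ct$ has positive length by
\eqref{eq:finite}, and is therefore contained in the support. Such
segments cover all the points of $\Lambda_q\ct$ which are not leaves of
$\ct$, and these are dense in $\Lambda_q\ct$. Hence $\M=\N^{\psi_q}$.

\subsection{The super-critical case}

We use Proposition~\ref{prop:poisson} for $\psi_\eta$, with $n=0$ and
$\theta=q$. For Lebesgue-a.e.\ $a>0$, we have $\N^{\psi_\eta}$-a.e.
\[
Z_a(\ct)=Z_a(\Lambda_q\ct)+\sum_{x\in R_0,\,H_x<a}Z_{a-H_x}(\ct_x^+),
\]
since both sides are densities of the image of $\bm^\ct$ by the height. By
\eqref{eq:girsanov} with $F=1$, we have
$\E_r^{\psi_\eta}[\e^{\eta Z_c}]=\e^{\eta r}$ for $c>0$, and so
$\N^{\psi_\eta}[\e^{\eta Z_c}-1]=\eta$. Therefore
\[
\int_0^qds\;\bN^{\psi_\eta}\bigl[\e^{-s\Delta}(\e^{\eta Z_c}-1)\bigr]
=\int_0^q\gamma_s(\eta)\,ds=\psi_q(\eta).
\]
Use successively \eqref{eq:eta}, the exponential formula for $\cm_0$
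together with the sub-critical case, and \eqref{eq:girsanov} for $\psi_q$:
\begin{align*}
\N^\psi[F(\pi_a\Lambda_q\ct)]
&=\N^{\psi_\eta}\bigl[\e^{\eta Z_a(\ct)}F(\pi_a\Lambda_q\ct)\bigr]\\
&=\N^{\psi_{q+\eta}}\bigl[\e^{\eta Z_a+\psi_q(\eta)\sigma(\pi_a\ct)}
F(\pi_a\ct)\bigr]
=\N^{\psi_q}[F(\pi_a\ct)].
\end{align*}
This holds for arbitrarily large $a$, and both laws are finite on
$\{\Hm>\varepsilon\}$ for every $\varepsilon>0$. They are therefore
equal. \qed

\end{document}
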